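\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{parskip}
\usepackage[margin=16pt,font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\emp}{\square}
\newcommand{\full}{\blacksquare}
\newcommand{\bdry}{\partial^-\Lambda}
\newcommand{\Hm}{H_{\min}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
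\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Critical droplets and sharp asymptotics\\ for Kawasaki dynamics on the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nucleation at vanishing temperature for the lattice gas with Kawasaki dynamics in a hexagon of radius $L$ of the hexagonal lattice, with open boundary, binding energy $-U$ and activity parameter $\Delta$. Baldassarri and Jacquier found the exponential order of the nucleation time for non-degenerate $\Delta$ close to $\frac32U$. We treat every $\Delta\in(U,\frac32U)$, degenerate values included, and every $L$ for which the full hexagon has lower energy than the empty one. We prove that the mean nucleation time is $Ke^{\beta\Gamma}(1+o(1))$, and that $K=\frac{3\sqrt3}{\pi}\sum_pN_p^{-1}\log L+O(1)$ as $L\to\infty$. The sum runs over one, two or five saddles in series, and $N_p$ is the number of protocritical droplets at a saddle. We determine all these droplets: up to one particle, they are hexagons with a Young diagram of rhombi removed at each corner. This gives an explicit gate and an exact formula for $N_p$ in terms of six-coloured partitions. In contrast with the square lattice, $N_p$ grows faster than any power of the critical radius.

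\medskip\noindent
{\it AMS} 2020 {\it subject classifications.} 60J10; 60K35; 82C20; 82C26; 05A17; 05B50
\end{abstract}

\section{Introduction}

A supersaturated gas at low temperature condenses only after a rare fluctuation has produced a sufficiently large droplet. A mathematical theory of this metastable behavior should say how long the system waits and what the droplet looks like. The \emph{pathwise} approach \cite{MNOS,OV} derives the exponential order of the waiting time from the height of an energy barrier. The \emph{potential theoretic} approach \cite{BEGK,BH} also gives the constant in front of the exponential, but to evaluate this constant one has to know all the droplets through which the barrier can be reached.

We consider the lattice gas with Kawasaki dynamics in a finite hexagon of the hexagonal lattice. Neighboring particles have binding energy $-U$, and the boundary acts as a reservoir of density $e^{-\beta\Delta}$. The metastable regime is $U<\Delta<\frac32U$, that is, $\kappa:=U/(3U-2\Delta)\in(1,\infty)$. This model was analyzed by Baldassarri and Jacquier \cite{BJ}, following the study of Glauber dynamics on the same lattice in \cite{AJNT}. For non-integer $\kappa\geq100$ they identified the metastable state and the barrier $\Gamma$, and they proved that the nucleation time is asymptotically exponential with mean $e^{\beta\Gamma+o(\beta)}$. They described the critical droplets implicitly, as the end points of certain paths, and left their geometrical characterization open.

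The aim of this paper is to give that characterization and to deduce the sharp asymptotics of the nucleation time, for all $\kappa>1$. In Theorem \ref{thm:meta} we identify the metastable state under the optimal condition $L>\kappa$. In Theorem \ref{thm:time}, our main result, we prove that the mean nucleation time is $Ke^{\beta\Gamma}(1+o(1))$ and we compute $K$ up to an error that stays bounded as $L\to\infty$. For integer $\kappa$ the system crosses two or five saddles of the same height, and their contributions to the leading term of $K$ add up. In Theorem \ref{thm:gate} we find all the protocritical droplets, obtain a gate that is minimal up to boundary effects, and show that the entrance distribution is uniform. This gate is larger than the set proposed in \cite{BJ}, which misses some optimal paths (see Remark \ref{rem:BJ}). In Theorem \ref{thm:count} we count the protocritical droplets. We do not describe the union of all minimal gates or the tube of typical trajectories.

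\subsection{Comparison with Kawasaki dynamics on the square lattice}

On the square lattice the barrier was found in \cite{HOS}, and the critical droplets and the prefactor by Bovier, den Hollander and Nardi \cite{BHN}. See \cite{BN1,BN2} for anisotropic interactions and \cite{HNT} for two types of particles. In \cite{BHN} the protocritical droplets arise by moving particles along the border of a quasi-square, and their number is polynomial in the critical length.

On the hexagonal lattice two mechanisms are available at cost $U$. A particle with a single bond can detach and travel around the droplet. Also, as observed in \cite{BJ}, an empty site can travel through the droplet. By alternating the two, the system carries pairs of particles from any corner of the droplet to any other, and so the corners are eroded into arbitrary Young diagrams of a given total size. Our key step, Proposition \ref{prop:closure}, shows that nothing else can happen. Young diagrams appear in a similar way in the enumeration of polyominoes of minimal perimeter by Kurz \cite{Ku}.

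From \cite{BHN,HNT} we take the reduction of $K$ to an electrical network, and the idea that its resistance is dominated by the walk of one free particle. In those papers the free particle completes the crossover by attaching at a suitable site. Here many droplets have no site at which it can form two bonds, and we use an exchange argument instead (Lemma \ref{lem:cross}).

\subsection{Outline of the paper}

Section \ref{sec:model} contains the model and the results. In Section \ref{sec:level} we compute the barrier and bound the stability level of all other configurations. In Section \ref{sec:gate} we classify and count the protocritical droplets. Section \ref{sec:sharp} is devoted to the prefactor.

\section{Model and results}\label{sec:model}

\subsection{Definition of the model}

We identify the sites of the hexagonal lattice $\mathbb H^2$ with the faces of the triangular lattice $\mathbb T^2$ of mesh one. Two sites are neighbors if they share an edge. Let $\Lambda^-$ be the set of the $6L^2$ faces of the regular hexagon of radius $L$ centered at the origin. Let $\bdry$ be the set of the $6L$ sites outside $\Lambda^-$ that have a neighbor in $\Lambda^-$, and put $\Lambda:=\Lambda^-\cup\bdry$. A site of $\bdry$ has exactly one neighbor in $\Lambda$.

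A configuration is a set $\eta\subset\Lambda$ of occupied sites, and $\cX$ is the set of all configurations. We write $\eta+x$ and $\eta-x$ for the addition and the removal of a site. A \emph{bond} of $\eta$ is a pair of neighboring sites of $\eta\cap\Lambda^-$, and $b(\eta)$ is the number of bonds. The \emph{clusters} of $\eta$ are its components with respect to bonds. The Hamiltonian and the Gibbs measure are
\begin{equation}
H(\eta):=-Ub(\eta)+\Delta|\eta|,\qquad \mu_\beta(\eta):=e^{-\beta H(\eta)}/Z_\beta .
\end{equation}
In terms of the \emph{perimeter} $\per\eta:=3|\eta|-2b(\eta)$ and of $h:=3U-2\Delta$ we have
\begin{equation}\label{eq:H}
H(\eta)=\tfrac12\big(U\per\eta-h|\eta|\big).
\end{equation}
We use the same notions for finite subsets of the infinite lattice, in which case all pairs of neighbors are bonds. We denote by $\emp$ the empty configuration and by $\full$ the configuration $\Lambda^-$. Our only assumptions are
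\begin{equation}\label{eq:ass}
U<\Delta<\tfrac32U,\qquad L>\kappa=U/h .
\end{equation}
Since $H(\full)=3L(U-hL)$, the second one says exactly that $H(\full)<H(\emp)=0$.

\subsection{Local Kawasaki dynamics}

Two configurations \emph{communicate} if they differ by the jump of a particle to an empty neighboring site of $\Lambda$, or by the creation or annihilation of a particle in $\bdry$. As in \cite{BJ}, the dynamics $(\eta_t)_{t\in\mathbb N}$ moves from $\eta$ to a communicating configuration $\eta'$ with probability
\begin{equation}
\mathsf P(\eta,\eta'):=M^{-1}e^{-\beta[H(\eta')-H(\eta)]_+},
\end{equation}
and stays at $\eta$ with the remaining probability. Here $M=18L^2+30L$ is the number of ordered pairs of neighbors with at least one site in $\Lambda$. The chain is reversible with respect to $\mu_\beta$.

\subsection{Model-independent definitions and notations}

\begin{itemize}
\item We write $\tau_{\mathcal A}$ for the first hitting time of $\mathcal A\subset\cX$. A \emph{path} is a finite sequence of configurations in which consecutive terms communicate, and its \emph{height} is the maximum of $H$ along it. The \emph{communication height} $\Phi$ between two configurations, or sets of configurations, is the least height of a path joining them.
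\item The \emph{stability level} of $\eta$ is $V_\eta:=\Phi(\eta,\{H<H(\eta)\})-H(\eta)$. The set $\cX^s$ of \emph{stable states} consists of the global minima of $H$. The set $\cX^m$ of \emph{metastable states} consists of the maximizers of $V_\eta$ outside $\cX^s$.
\item A path from $\emp$ to $\full$ is \emph{optimal} if its height is $\Phi(\emp,\full)$. A \emph{saddle} is a configuration of this energy on an optimal path. A \emph{gate} is a set of saddles that meets every optimal path. It is \emph{minimal} if no proper subset is a gate.
\end{itemize}

\subsection{Model-dependent definitions}

A \emph{polygon} is a non-empty finite set of faces with convex union. It has six sides, some of which may have length zero. The largest area (number of faces) of a polygon with perimeter $q\geq3$ is
\begin{equation}\label{eq:A}
A(q):=\tfrac16\big(q^2-3\cdot\mathbf 1_{\{2\nmid q\}}-4\cdot\mathbf 1_{\{3\nmid q\}}\big),
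\end{equation}
and the maximizers are the \emph{quasi-regular hexagons}. Their side lengths, and their number $\nu_q$ modulo translations, are given in Table \ref{tab} (see Lemma \ref{lem:iso}). Moving a side of length $\ell\geq1$ of a polygon to the next lattice line adds a \emph{bar} of $2\ell-1$ faces and increases the perimeter by one.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$q$ & side lengths minus $m$ & $\nu_q$ & $A(q+1)-A(q)$\\ \hline
$6m$ & $(0,0,0,0,0,0)$ & 1 & $2m-1$\\
$6m+1$ & $(-1,1,0,0,0,1)$ & 6 & $2m+1$\\
$6m+2$ & $(0,0,1,0,0,1)$ & 3 & $2m+1$\\
$6m+3$ & $(0,1,0,1,0,1)$ & 2 & $2m+1$\\
$6m+4$ & $(0,1,1,0,1,1)$ & 3 & $2m+1$\\
$6m+5$ & $(0,1,1,1,0,2)$ & 6 & $2m+3$
\end{tabular}
\caption{Quasi-regular hexagons. The sides are listed up to a cyclic shift.}\label{tab}
\end{table}

Put
\begin{equation}
\gamma_q:=\tfrac12\big(Uq-hA(q)\big)+3\Delta-2U,\qquad \Gamma:=\max_{q\geq3}\gamma_q,\qquad \cP:=\{p:\gamma_p=\Gamma\}.
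\end{equation}
We will see in Lemma \ref{lem:barrier} that the set of \emph{critical perimeters} is
\begin{equation}\label{eq:P}
\cP=\begin{cases}
\{6m-1\}&\text{if }2m-1<\kappa<2m,\\
\{6m-1,\,6m+1\}&\text{if }\kappa=2m,\\
\{6m+1\}&\text{if }2m<\kappa<2m+1,\\
\{6m+1,\dots,6m+5\}&\text{if }\kappa=2m+1,
\end{cases}
\end{equation}
where $m\geq1$ is an integer. In the notation of \cite{BJ} we have $\kappa=2(r^*+\delta)+1$, and in the first and third cases $\Gamma$ is the barrier $\Gamma^{\text{K-Hex}}$ of that paper.

\begin{definition}\label{def:proto}
Let $p\in\cP$ and $a:=A(p)$.
\begin{itemize}
\item A \emph{frame} is a polygon $G$ obtained by adding a bar to any side of a quasi-regular hexagon of perimeter $p$. Its \emph{index} $j\geq0$ is defined by $|G|=a+2j+1$.
\item Tile the angle $\frac23\pi$ at a corner of $G$ by unit rhombi whose edges are parallel to the two sides. An integer partition then defines a \emph{Young diagram} of rhombi at that corner. A \emph{rounded hexagon} with frame $G$ is obtained by removing a Young diagram, possibly empty, at each corner. We require a total of $j$ rhombi (a \emph{small} rounded hexagon, of area $a+1$) or of $j-1$ rhombi (a \emph{large} one, of area $a+3$).
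\item A \emph{protocritical droplet} is a small rounded hexagon plus a face adjacent to it, or a large rounded hexagon minus a face that has an edge on its boundary (see Figure \ref{fig}).
\end{itemize}
We denote by $N_p$ the number of protocritical droplets modulo translations, by $\cD_p$ the set of those contained in $\Lambda^-$, and we put $\cC_p:=\{D+x:\ D\in\cD_p,\ x\in\bdry\}$.
\end{definition}

\begin{figure}[ht]
\centering
\newcommand{\trigrid}{%
\begin{scope}
\clip (4,0)--(0,4)--(-4,4)--(-4,0)--(0,-4)--(4,-4)--cycle;
\foreach \n in {-4,...,4}{
\draw[gray,very thin] (\n,-4)--(\n,4);
\draw[gray,very thin] (-4,\n)--(4,\n);
\draw[gray,very thin] ({\n+4},-4)--({\n-4},4);}
\end{scope}
\draw (4,0)--(0,4)--(-4,4)--(-4,0)--(0,-4)--(4,-4)--cycle;}
\begin{tikzpicture}[x={(0.42cm,0cm)},y={(0.21cm,0.3637cm)}]
\fill[black!22] (4,0)--(1,3)--(-4,3)--(-4,0)--(0,-4)--(4,-4)--cycle;
\trigrid
\begin{scope}[xshift=4.2cm]
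\fill[black!22] (4,-4)--(4,-2)--(3,-1)--(3,0)--(2,1)--(2,2)--(0,4)--(-4,4)--(-4,1)--(-3,0)--(-3,-1)--(0,-4)--cycle;
\fill[black!65] (-2,4)--(-1,4)--(-2,5)--cycle;
\trigrid
\end{scope}
\begin{scope}[xshift=8.4cm]
\fill[black!22] (4,-4)--(4,-2)--(3,-1)--(3,0)--(2,1)--(2,2)--(0,4)--(-2,4)--(-2,3)--(-3,4)--(-4,4)--(-4,0)--(0,-4)--cycle;
\trigrid
\end{scope}
\end{tikzpicture}
\caption{Left: a quasi-regular hexagon of perimeter $23$ inside a frame of index $4$. Center and right: protocritical droplets built from a small and from a large rounded hexagon with this frame.}\label{fig}
\end{figure}

\subsection{Main results}

We assume \eqref{eq:ass} throughout.

\begin{theorem}[Identification of the metastable state]\label{thm:meta}
We have $\cX^s=\{\full\}$, $\cX^m=\{\emp\}$ and $V_\emp=\Phi(\emp,\full)=\Gamma$.
\end{theorem}

The next theorem sharpens \cite[Theorem 2.3]{BJ} and extends it to the whole metastable regime.

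\begin{theorem}[Sharp asymptotics of $\tau_\full$]\label{thm:time}
There is a constant $K=K(\kappa,L)\in(0,\infty)$ such that
\begin{equation}\label{eq:time}
\lim_{\beta\to\infty}e^{-\beta\Gamma}\,\EE_\emp\tau_\full=K,\qquad
\lim_{\beta\to\infty}\PP_\emp\big(\tau_\full>tKe^{\beta\Gamma}\big)=e^{-t}\quad(t\geq0).
\end{equation}
For every fixed $\kappa>1$, as $L\to\infty$,
\begin{equation}\label{eq:K}
K=\frac{3\sqrt3}{\pi}\Big(\sum_{p\in\cP}\frac1{N_p}\Big)\log L+O(1).
\end{equation}
\end{theorem}

Let $\cV_n$ be the set of configurations with $n$ particles.

\begin{theorem}[Gate for the transition]\label{thm:gate}
Let $p\in\cP$ and $a=A(p)$.
\begin{itemize}
\item[(i)] The configurations at which optimal paths first enter $\cV_{a+3}$ are exactly those of $\cC_p$. In particular, $\cC_p$ is a gate.
\item[(ii)] The set $\cC_p$ contains exactly one minimal gate. There is $R_0=R_0(\kappa)$ such that this minimal gate contains every $D+x\in\cC_p$ with $D$ at distance at least $R_0$ from $\bdry$.
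\item[(iii)] If $p=\min\cP$, then $\lim_{\beta\to\infty}\PP_\emp(\eta_{\tau_{\cV_{a+3}}}=\xi)=1/|\cC_p|$ for all $\xi\in\cC_p$.
\end{itemize}
\end{theorem}

To make \eqref{eq:K} explicit, let $u_k$ be the number of six-tuples of partitions of total size $k$, with $u_{-1}=0$. Thus $\sum_ku_kx^k=\prod_{i\geq1}(1-x^i)^{-6}=1+6x+27x^2+98x^3+\cdots$. Put
\[
F_p(j):=(p+1)(u_j+u_{j-1})-12\sum_{k=0}^{j-1}u_k .
\]

\begin{theorem}[Number of protocritical droplets]\label{thm:count}
We have $N_5=36$ and $N_7=110$. For $p\geq8$ not divisible by $6$,
\begin{equation}\label{eq:N}
N_p+\frac{\nu_p}2(p^2-3p+12)=\begin{cases}
3F_p(m)+9F_p(m-1)+6F_p(m-2)&\text{if }p=6m+1,\\
2F_p(m)+12F_p(m-1)&\text{if }p=6m+2,\\
3F_p(m)+6F_p(m-1)&\text{if }p=6m+3,\\
6F_p(m)+6F_p(m-1)&\text{if }p=6m+4,\\
F_p(m+1)+8F_p(m)+12F_p(m-1)&\text{if }p=6m+5.
\end{cases}
\end{equation}
As $m\to\infty$ we have $N_p\sim\frac34w\,m^{-5/4}e^{2\pi\sqrt m}$, with $w=18,14,9,12,21$ in the five cases.
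\end{theorem}

For example, $N_{11}=732$, $N_{13}=1566$ and $N_{17}=6540$. As $\Delta\uparrow\frac32U$ we get $\log N_p\sim\pi\sqrt{2\kappa}$ for $p\in\cP$.

\section{Identification of maximal stability level}\label{sec:level}

\subsection{Geometrical definitions}

Let $\phi_i$, $i\in\mathbb Z/6\mathbb Z$, be the linear forms given by the outer normals of a regular hexagon, in cyclic order, scaled so that their integer level sets are the lines of $\mathbb T^2$. Then $\phi_{i-1}+\phi_{i+1}=\phi_i$, and the norm $\|x\|:=\max_i\phi_i(x)$ gives the graph distance of $\mathbb T^2$. For a unit vector $v$ of $\mathbb T^2$ we have, after a cyclic shift of the indices,
\begin{equation}\label{eq:v}
(\phi_0(v),\dots,\phi_5(v))=(1,1,0,-1,-1,0).
\end{equation}
The \emph{support numbers} of a finite union of faces $X$ are $s_i:=\max_X\phi_i$, and its \emph{hull} is the polygon $\bigcap_i\{\phi_i\leq s_i\}$. A polygon has side lengths $\ell_i=s_{i-1}+s_{i+1}-s_i$ and perimeter $\sum_is_i$. Adding a bar on side $i$ raises $s_i$ by one, so it lowers $\ell_i$ by one and raises $\ell_{i\pm1}$ by one. In particular, the perimeter of polygons is strictly increasing under inclusion, and two nested polygons whose perimeters differ by one differ by a bar. A \emph{hole} of $X$ is a finite component of $\mathbb H^2\setminus X$, and a \emph{leaf} is a site of $X$ with exactly one bond.

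The following isoperimetric facts are essentially known \cite{HH,AJNT}. We include a short proof of the form that we need.

\begin{lemma}\label{lem:iso}
\begin{itemize}
\item[(i)] A polygon of perimeter $q$ has area at most $A(q)$, with equality exactly for the polygons of Table \ref{tab}.
\item[(ii)] The perimeter of a connected set is at least that of its hull.
\item[(iii)] A set or configuration $X$ with $|X|\geq2$ satisfies $|X|\leq A(\per X)$, with equality only for quasi-regular hexagons. If $X$ has several clusters or a hole, then $|X|\leq A(\per X-2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\ell_0-\ell_3=\ell_2-\ell_5=\ell_4-\ell_1=:t$. With $\sigma:=\ell_1+\ell_3+\ell_5$, the polygon $P$ is a triangle of side $\sigma+t$ from which corners of sides $\ell_1,\ell_3,\ell_5$ have been cut. Hence $q=2\sigma+3t$ and
\[
q^2-6|P|=3t^2+2\big[(\ell_1-\ell_3)^2+(\ell_3-\ell_5)^2+(\ell_5-\ell_1)^2\big].
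\]
Now $t\equiv q \pmod 2$, and $3$ divides $\sigma$ if and only if it divides $q$. So the right side is smallest exactly when $|t|\leq1$ and $\ell_1,\ell_3,\ell_5$ differ by at most one. This gives \eqref{eq:A} and the table.

(ii) A \emph{strip} is the set of faces between two consecutive parallel lattice lines. Each face lies in three strips and each bond in two. Thus $\per X=3|X|-2b(X)$ is the total number of maximal runs of consecutive faces of $X$ in all strips. A connected set meets $\sum_is_i$ strips.

(iii) For a single cluster the first claim follows from (i) and (ii). If it has a hole, we apply that claim to the filled set, whose perimeter is smaller by at least three. For several clusters we use $A(q)+A(q')\leq A(q+q'-2)$ for $3\leq q\leq q'$. This is clear if $q=3$ or $q=q'=4$. Otherwise it follows from $(q+q'-2)^2-7-q^2-q'^2=2(q-2)(q'-2)-11>0$.
\end{proof}

Area and perimeter have the same parity. For $n\geq1$ let $p_{\min}(n)$ be the least $q\geq3$ with $q\equiv n\pmod2$ and $A(q)\geq n$, and let $\Hm(n):=\frac12(Up_{\min}(n)-hn)$. We call $X$ \emph{minimal} if $\per X=p_{\min}(|X|)$. By Lemma \ref{lem:iso}, a configuration in $\cV_n$ has energy $\Hm(n)$ if it is minimal and at least $\Hm(n)+U$ otherwise. A minimal configuration with $n\geq2$ is a single cluster in $\Lambda^-$ without holes. A new particle can therefore walk from $\bdry$ to any empty site:
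\begin{equation}\label{eq:add}
\text{if $X\subset\Lambda^-$ is minimal and $x\in\Lambda\setminus X$, then $X$ and $X+x$ are joined at height $H(X)+\Delta$.}
\end{equation}

\begin{lemma}\label{lem:barrier}
The set $\cP$ is given by \eqref{eq:P}. Moreover $\Hm(n)+\Delta\leq\Gamma$ for all $n\geq1$, with equality if and only if $n=A(p)+2$ for some $p\in\cP$.
\end{lemma}

\begin{proof}
We have $\gamma_{q+1}-\gamma_q=\frac h2(\kappa-A(q+1)+A(q))$. By Table \ref{tab} this equals $\frac h2(\kappa-2m-1)$ for $6m+1\leq q\leq6m+4$. Also $\gamma_{6m+1}-\gamma_{6m-1}=h(\kappa-2m)$ and $2\gamma_{6m}<\gamma_{6m-1}+\gamma_{6m+1}$. This proves \eqref{eq:P}.

Write $n=A(q)+k$ with $0\leq k<A(q+1)-A(q)$. Then $p_{\min}(n)$ equals $q$ if $k=0$, $q+1$ if $k$ is odd, and $q+2$ otherwise. Hence $\Hm(n)+\Delta\leq\gamma_q$, with equality exactly for $k=2$. This value of $k$ occurs for $q\in\cP$, because then $A(q+1)-A(q)\geq3$.
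\end{proof}

\subsection{Reference path}

A \emph{growth sequence} is a chain $\omega_1\subset\omega_2\subset\cdots$ of minimal sets with $|\omega_n|=n$. It is \emph{complete} if it ends at $\Lambda^-$. By \eqref{eq:add}, a growth sequence in $\Lambda^-$ defines a path from $\emp$, whose height between $\omega_n$ and $\omega_{n+1}$ is $\Hm(n)+\Delta$.

\begin{lemma}\label{lem:growth}
\begin{itemize}
\item[(i)] For any neighbors $x_1,x_2\in\Lambda^-$ there is a complete growth sequence that starts with $\{x_1\}$, $\{x_1,x_2\}$.
\item[(ii)] Every quasi-regular hexagon $E\subset\Lambda^-$ is a term of a growth sequence. The sequence can be chosen complete if the distance from $E$ to $\bdry$ exceeds a constant depending only on $\per E$.
\end{itemize}
\end{lemma}

\begin{proof}
Going around a vertex of $\mathbb T^2$ gives a growth sequence up to the regular hexagon of radius one. Suppose that a quasi-regular hexagon of perimeter $q$ plus a bar is again quasi-regular. Filling the bar from one end gives the perimeters $q+1,q+2,q+1,\dots,q+1$, hence minimal sets.

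Consider the regular hexagon with center $c$ and radius $r\geq1$. Adding bars on the sides $0,1,2,3,4,5$ leads to the concentric hexagon of radius $r+1$. Adding them on the sides $0,1,2,5,0,1$ leads to the hexagon of radius $r+1$ with center $c+v$, for $v$ as in \eqref{eq:v}. By Table \ref{tab}, all intermediate polygons are quasi-regular in both cases. We use the second order, with $\|c+v\|=\|c\|-1$, until the center is the origin, and then the first. In this way any regular hexagon in $\Lambda^-$ grows to $\Lambda^-$.

For (i), start by going around an end point of the common edge of $x_1$ and $x_2$ that is interior to $\Lambda^-$. For (ii), note that up to rotations and translations every quasi-regular hexagon occurs in the concentric sequence.
\end{proof}

\begin{corollary}\label{cor:Phi}
$\Phi(\emp,\full)=\Gamma$.
\end{corollary}

\begin{proof}
A complete growth sequence gives the upper bound. Let $p\in\cP$. By \eqref{eq:P} and \eqref{eq:ass} we have $p+1\leq3\kappa+3<6L$, so $A(p)+3\leq A(p+1)<6L^2$. Thus every path from $\emp$ to $\full$ creates a particle from a configuration in $\cV_{A(p)+2}$, and this brings the energy to at least $\Gamma$.
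\end{proof}

\subsection{Recurrence property}

For Glauber dynamics, a standard way to lower the energy of a configuration is to take its union with a reference path (see \cite[Chapter 17]{BH}). The next lemma lets us do so here, even when the sites to be filled cannot be reached by a free particle. A cluster of $\eta\subset\Lambda^-$ is \emph{exposed} if a lattice path of empty sites leads from $\bdry$ to a neighbor of the cluster. Every non-empty $\eta\subset\Lambda^-$ has an exposed cluster.

\begin{lemma}\label{lem:fill}
Let $C$ be an exposed cluster of $\eta\subset\Lambda^-$, and let $x\in\Lambda^-\setminus\eta$ have a neighbor in $C$. Then $\Phi(\eta,\eta+x)\leq\max\{H(\eta),H(\eta+x)\}+2U$, and the cluster of $\eta+x$ containing $C$ is exposed.
\end{lemma}

\begin{proof}
Take a self-avoiding path of empty sites from $\bdry$ to a neighbor of some $y\in C$. If it contains $x$, we bring a particle along it at cost $\Delta<2U$, and the part before $x$ exposes the new cluster. Otherwise put $\zeta:=\eta+x$ and move the empty site from $x$ to $y$ through $C$. The configurations visited have the form $\zeta-w$, so their energy is at most $H(\zeta)+3U-\Delta<H(\zeta)+2U$. Since $y$ has an empty neighbor in $\zeta$, we have $H(\zeta-y)\leq H(\zeta)+2U-\Delta$. We now bring a particle to $y$ along the empty path, at cost $\Delta$. That path is still empty in $\zeta$.
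\end{proof}

\begin{proposition}\label{prop:rec}
If $\eta\notin\{\emp,\full\}$, then $V_\eta\leq\Gamma-2(\Delta-U)<\Gamma$.
\end{proposition}

\begin{proof}
A particle in $\bdry$ can be annihilated, so we may assume $\eta\subset\Lambda^-$. Choose $x_1$ in an exposed cluster with an empty neighbor $x_2\in\Lambda^-$, and let $(\omega_n)$ be given by Lemma \ref{lem:growth}(i). Let $k$ be the first index with $\Hm(k)<\Delta$. It exists because $H(\full)<0$, and $k\geq2$. For $n\leq k$ we have $1\leq|\eta\cap\omega_n|<k$, so $H(\eta\cap\omega_n)\geq\Delta$. Counting bonds gives
\[
H(\eta\cup\omega_n)\leq H(\eta)+H(\omega_n)-H(\eta\cap\omega_n)\leq H(\eta)+\Hm(n)-\Delta .
\]
The right side is at most $H(\eta)+\Gamma-2\Delta$, and it is less than $H(\eta)$ for $n=k$. Since each $\omega_n$ is connected, Lemma \ref{lem:fill} applies to each non-trivial step from $\eta\cup\omega_n$ to $\eta\cup\omega_{n+1}$.
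\end{proof}

\subsection{Proof of Theorem \ref{thm:meta}}

By Proposition \ref{prop:rec} and $H(\full)<H(\emp)$, the only global minimum is $\full$. If $\eta\neq\emp$ and $H(\eta)\leq0$, repeated use of the proposition gives configurations of decreasing energy, which must end at $\full$. With Corollary \ref{cor:Phi} we get
\begin{equation}\label{eq:down}
\Phi(\eta,\full)<H(\eta)+\Gamma\leq\Gamma,\qquad\text{and hence}\qquad\Phi(\eta,\emp)\geq\Gamma .
\end{equation}
Thus $V_\emp=\Gamma$, and $\cX^m=\{\emp\}$ by Proposition \ref{prop:rec}. \qed

\section{Structure of the communication level set}\label{sec:gate}

In this section we fix $p\in\cP$ and $a=A(p)$. The letter $E$ denotes a quasi-regular hexagon of perimeter $p$, while $S$ and $T$ denote small and large rounded hexagons. We will use the values
\begin{equation}\label{eq:levels}
\begin{array}{c|cccc}
n&a&a+1&a+2&a+3\\ \hline
p_{\min}(n)&p&p+1&p+2&p+1\\
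\Hm(n)&\Gamma-3\Delta+2U&\Gamma-2\Delta+U&\Gamma-\Delta&\Gamma-2U
\end{array}
\end{equation}
Every set of area larger than $a$ has perimeter at least $p+1$. Adding or removing one site, we deduce two facts about any set $X$ with $|X|>a$ and $\per X=p+1$.
\begin{itemize}
\item[(F1)] A site outside $X$ has at most one neighbor in $X$.
\item[(F2)] If $X$ has a leaf $z$, then $|X|=a+1$ and $X-z$ is a quasi-regular hexagon.
\end{itemize}

\subsection{Rounded hexagons}

\begin{lemma}\label{lem:young}
Let $G$ be a frame of index $j$ and let $0\leq k\leq j$. Removing Young diagrams at the corners is a bijection from the six-tuples of partitions of total size $k$ onto the sets $X\subset G$ with $|X|=|G|-2k$ and $\per X=p+1$. These sets have hull $G$. For two of them, possibly with different $k$, we have $X\subset X'$ if and only if each diagram of $X$ contains the corresponding diagram of $X'$.
\end{lemma}

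\begin{proof}
We may assume $j\geq1$. The bar of $G$ was added on a side of length $j+1$. In Table \ref{tab} consecutive sides differ by at most two, and other pairs by at most one. Hence all sides of $G$ have length at least $j$. In the norm $\|\cdot\|$, each corner is therefore at distance at least $j$ from the lines of the four other sides and from the two adjacent corners, and at distance at least $2j$ from the remaining corners. A diagram with $k_i$ rhombi lies within distance $k_i$ of its corner. So the six diagrams lie in $G$ and do not overlap.

The staircase that bounds a diagram is as long as the part of the boundary of $G$ that it replaces. Thus the remaining set $X$ has $\per X\leq p+1$, with strict inequality if two diagrams share an edge. Since $|X|>a$, equality holds, and the non-empty diagrams are the clusters of $G\setminus X$. A diagram reaches another corner only if it is a single row along a side of length $j$, and then it contains only one of the two faces of $G$ at that corner. So the diagram at a corner is the cluster of $G\setminus X$ containing both faces at that corner, and is empty if there is no such cluster. This proves injectivity and the last claim.

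Conversely, let $X\subset G$ have area $|G|-2k$ and perimeter $p+1$. Its hull has area larger than $a$, hence perimeter at least $p+1$, and so it equals $G$. As $X$ is minimal, it is connected and has no hole, so its boundary is a simple closed curve. Choose a vertex $v_i$ of this curve on side $i$ of $G$. By planarity the curve visits these vertices in cyclic order. The arc of the boundary of $G$ from $v_i$ to $v_{i+1}$ has length $\|v_{i+1}-v_i\|$, and the two boundaries have the same total length. Hence each arc of the curve is a geodesic of $\mathbb T^2$. It therefore uses only the directions of the sides $i$ and $i+1$, and cuts off a Young diagram $Y_i$. Comparing winding numbers gives $\mathbf 1_X=\mathbf 1_G-\sum_i\mathbf 1_{Y_i}$, so the total size is $k$.
\end{proof}

\begin{corollary}\label{cor:crit}
Let $|X|\in\{a+1,a+3\}$ and $\per X\leq p+1$. If $X$ contains some $E$, or contains or is contained in a rounded hexagon, then $X$ is a rounded hexagon.
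\end{corollary}

\begin{proof}
The set $X$ is minimal, and by Lemma \ref{lem:iso} its hull has perimeter $p+1$. In the first case the hull is $E$ plus a bar. In the other cases it contains or is contained in a frame, and so equals that frame. Now apply Lemma \ref{lem:young}.
\end{proof}

By (F1) and (F2), the protocritical droplets are the minimal sets of area $a+2$ that contain some $S$ or are contained in some $T$. We say that the droplet is \emph{built from} this $S$ or $T$. If the droplet lies in $\Lambda^-$, then so does the rounded hexagon, because a site with two neighbors in $\Lambda^-$ belongs to $\Lambda^-$. By convexity so does its frame.

\subsection{Motion of the protocritical droplets}

\begin{lemma}\label{lem:mobile}
Let $G$ be a frame.
\begin{itemize}
\item[(i)] Any two rounded hexagons with frame $G$ are linked by a sequence of rounded hexagons with frame $G$ in which consecutive terms are nested.
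\item[(ii)] Let $G\subset\Lambda^-$. All hexagons $E\subset G$, and all $D\in\cD_p$ built from rounded hexagons with frame $G$, are joined to each other by paths of height at most $\Gamma-(\Delta-U)$ with at most $a+2$ particles.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every $T$ contains some $S$. Given a six-tuple of total size $j$, delete a removable box outside the first row of the first partition, and then add a box to that row. Repeating this, we arrive at a single row of length $j$.

(ii) By \eqref{eq:add} and \eqref{eq:levels}, $S$ is joined to every $S+z$ at height $\Gamma-\Delta+U$. Moving the empty site inside the connected set $T$ joins all the configurations $T-z$ at height at most $H(T)+3U-\Delta=\Gamma-\Delta+U$. If $S\subset T$, these two families intersect. Finally, by \eqref{eq:add}, $E$ is joined at a lower height to the small rounded hexagon $E+z$, where $z\in G\setminus E$ is adjacent to $E$. The claim now follows from (i).
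\end{proof}

Let $\cB_p$ be the set of configurations that can be reached from $\emp$ by a path of height at most $\Gamma$ with at most $a+2$ particles.

\begin{proposition}\label{prop:closure}
The minimal configurations in $\cB_p\cap\cV_{a+2}$ are exactly those of $\cD_p$. If $p=\min\cP$, then $\Phi(\emp,D)<\Gamma$ for all $D\in\cD_p$.
\end{proposition}

\begin{proof}
To reach $D\in\cD_p$, follow a growth sequence up to a hexagon $E$ in the corresponding frame, and then apply Lemma \ref{lem:mobile}. By Lemma \ref{lem:barrier} the height is at most $\Gamma$, and it is less than $\Gamma$ if $p=\min\cP$.

We turn to the converse. If $p=5$, a minimal set of area $a+2=5$ is a tree. If $p=7$, a minimal set of area $a+2=9$ has exactly one cycle, and this cycle has length six, since $\mathbb H^2$ has no other cycles of length less than ten. In both cases we can remove two leaves in succession and obtain some $E$. So every minimal set of area $a+2$ is protocritical.

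Let $p\geq8$. Then all sides of $E$ have positive length, so $E$ has no leaf. Take a path as in the definition of $\cB_p$ that ends in $\cV_{a+2}$, and consider its last visit to $\cV_a$. The next step is a creation. Since $\Hm(a)+U+\Delta=\Gamma+h$, the configuration visited is minimal, so it is some $E$. Since $\Hm(n)+2U>\Gamma$ for $n=a+1,a+2$, every later configuration $\eta$ satisfies
\begin{equation}\label{eq:budget}
|\eta|=a+1,\ \ \per\eta\leq p+3,\qquad\text{or}\qquad|\eta|=a+2,\ \ \per\eta\leq p+4 .
\end{equation}
We claim that every later $\eta$ is of one of the following types, with $E,S,T\subset\Lambda^-$:
\[
\text{(a) $\eta$ contains some $E$;}\qquad\text{(b) $\eta$ contains some $S$;}\qquad\text{(c) $\eta=T-z$ for some $T$ and $z\in T$.}
\]
The first one is of type (a). Creations and annihilations preserve (a) and (b), and cannot occur from (c). So consider a jump from $\eta$ to $\eta'=\eta-x+y$.

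{\bf Types (a) and (b).} By (F2), $\eta$ contains a set $C$ without leaves that is some $E$ or some $S$. If $x\notin C$, then $\eta'$ still contains $C$. If $x\in C$, then $x$ has two neighbors in $C$, and $y$ is the third one. We have $y\in\Lambda^-$, as otherwise the jump would cost $2U$, contrary to \eqref{eq:budget}. So $x$ has three bonds in $X:=\eta+y=\eta'+x$, and $\per X=\per\eta'-3$. If $|\eta|=a+1$, then $\per X\leq p$ and $|X|>a$, which is impossible. Hence $|X|=a+3$ and $\per X\leq p+1$. Thus $X$ is minimal and lies in $\Lambda^-$. It contains $C$, so it is a large rounded hexagon by Corollary \ref{cor:crit}. Therefore $\eta'=X-x$ is of type (c).

{\bf Type (c).} If $y=z$, then $\eta'=T-x$. Otherwise $y\notin T$, and by (F1) the particle at $y$ has no bond in $\eta'$. Then $\eta-x\subset T$ has area $a+1$ and perimeter $\per\eta'-3\leq p+1$. By Corollary \ref{cor:crit} it is a small rounded hexagon, so $\eta'$ is of type (b).

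This proves the claim. A minimal configuration in $\cV_{a+2}$ of type (b) or (c) belongs to $\cD_p$. One of type (a) is connected, so it contains some $E+z$ with $z$ adjacent to $E$, and it is also of type (b).
\end{proof}

\subsection{Crossing the saddle}

Let $D$ be a minimal set of area $a+2$. If a site $y\notin D$ has two neighbors in $D$, then $D+y$ has perimeter $p+1$, and by (F1) there is no other such site. In this case we put $\hat D:=D+y$, and otherwise $\hat D:=D$. Let $o(D)$ be the lexicographically first site of $\hat D$. If a jump $x\to y$ turns $D$ into a minimal set $D'$, then $y$ is adjacent to $x$ and to another site of $D$. So $\hat D=D\cup D'$, and by symmetry the same holds for $D'$. Hence
\begin{equation}\label{eq:anchor}
o(D)=o(D')\quad\text{whenever the minimal sets $D$ and $D'$ differ by one jump.}
\end{equation}
Let $B_D$ be the set of sites whose center is within Euclidean distance $R:=a+5$ of the center of $o(D)$. Sites outside $B_D$ are at lattice distance more than three from $D$.

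\begin{lemma}\label{lem:cross}
There are constants $R_0,R_1$, depending only on $\kappa$, with the following property. Let $D\in\cD_p$ be at distance at least $R_0$ from $\bdry$, and let $x\in B_D\setminus D$. Then $B_D\subset\Lambda^-$, and a path of height at most $\Gamma$, made of at most $R_1$ jumps inside $\Lambda^-$, leads from $D+x$ to the term $\omega_{a+3}$ of a complete growth sequence.
\end{lemma}

\begin{proof}
We first work in the infinite lattice. If $X$ is minimal of area $a+2$, then its complement is connected. So all the sets $X+x$ with $x\notin X$ are joined by jumps at height at most $\Gamma$. Say that two minimal sets $X,X'$ of area $a+2$ differ by an \emph{exchange} if $|X\cup X'|=a+3$. In this case the families $\{X+x\}$ and $\{X'+x\}$ share the element $X\cup X'$.

Two droplets built from the same rounded hexagon differ by an exchange, and if $S\subset T$ then some droplet is built from both. By Lemma \ref{lem:mobile}(i), exchanges lead from $D$ to a droplet $E+z+w$ with $z$ adjacent to $E$. Take a growth sequence with $\omega_a=E$ and $\omega_{a+1}=E+z'$. If $z'\neq z$, we pass to the minimal set $E+z+z'$, and then to $\omega_{a+2}$, each time by at most one exchange. If $z'=z$, we pass to $\omega_{a+2}$ directly. The extra particle then walks to the site that completes $\omega_{a+3}$.

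Modulo translations there are finitely many pairs $(D,x)$ with $x\in B_D$. This gives $R_1$, and $R_0$ exists by Lemma \ref{lem:growth}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:gate}}

(i) Just before its first entrance in $\cV_{a+3}$, an optimal path is at a configuration of $\cB_p\cap\cV_{a+2}$ with energy at most $\Gamma-\Delta$. By Proposition \ref{prop:closure} this configuration is in $\cD_p$. Conversely, every $\xi\in\cC_p$ has energy $\Gamma$ and is reached from $\emp$ through $\cB_p$. Such a path extends to an optimal one, for instance by first returning to $\emp$.

(ii) Let $\cC'$ be the set of the configurations at which optimal paths visit $\cC_p$ for the last time. It is a gate. Given $\xi\in\cC'$ and a corresponding path, replace the part before this last visit by a path through $\cB_p$. We obtain an optimal path that meets $\cC_p$ only in $\xi$. So every gate contained in $\cC_p$ contains $\cC'$, and $\cC'$ is the unique minimal one. Now let $D$ be as in Lemma \ref{lem:cross} and $x\in\bdry$. From $D+x$ we move the extra particle through $\Lambda^-$ to $B_D$, apply that lemma, and follow the growth sequence. This path does not return to $\cC_p$, so $D+x\in\cC'$.

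(iii) We use the following standard estimate \cite[Chapters 8 and 16]{BH}. For disjoint sets $\mathcal A,\mathcal A'$ not containing $\eta$,
\begin{equation}\label{eq:renewal}
\PP_\eta(\tau_{\mathcal A}<\tau_{\mathcal A'})\leq Ce^{-\beta[\Phi(\eta,\mathcal A)-\Phi(\eta,\mathcal A')]},
\end{equation}
where $C$ does not depend on $\beta$. Write $\cV=\cV_{a+3}$. Decomposing into excursions from $\emp$ and reversing time, we see that $\PP_\emp(\eta_{\tau_\cV}=\xi)$ is proportional to
\[
e^{-\beta H(\xi)}\sum_{X\in\cV_{a+2}}\mathsf P(\xi,X)\,\PP_X(\tau_\emp<\tau_\cV).
\]
This is $o(e^{-\beta\Gamma})$ unless $\xi=X+x$ with $X$ minimal and $x\in\bdry$. In that case it equals $M^{-1}e^{-\beta\Gamma}\PP_X(\tau_\emp<\tau_\cV)$, and $\Phi(X,\cV)=\Gamma$. If $X\in\cD_p$, then $\Phi(X,\emp)<\Gamma$, and the last probability tends to one by \eqref{eq:renewal}. If $X\notin\cD_p$, then by Proposition \ref{prop:closure} every path from $X$ to $\emp$ that avoids $\cV$ meets $\{H>\Gamma\}\setminus\cV$. The probability then tends to zero by \eqref{eq:renewal}. \qed

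\begin{remark}\label{rem:BJ}
The gate in \cite[Theorem 2.5]{BJ} is obtained by adding a free particle (a particle without bonds) to the droplets of a set $\mathcal K$. These are the droplets reached from certain initial ones by paths \emph{without free particles}. The initial droplets have the form $T_0-z$, where $T_0$ is a hexagon $E$ plus three consecutive faces of a bar. By (F1), a path without free particles cannot leave the family $\{T_0-z\}$. Thus $\hat D$ contains some $E$ for every $D\in\mathcal K$.

Now let $p\geq17$, and let $G$ be the term of area $A(p+1)$ of a complete growth sequence. It is a frame of index at least three, so we can choose $T\subset G$ with non-empty diagrams at two opposite corners. No bar of $G$ touches both corners, so $T$ contains no $E$. Consider the path that reaches a droplet $D=T-z$ through $\cB_p$, brings a particle to $z$, fills $G$ one rhombus at a time, and then follows the growth sequence. It is optimal, and it avoids the set of \cite{BJ} because $\hat D=T$. So free particles have to be allowed in the definition of $\mathcal K$ in order to obtain a gate. This does not affect the value of the barrier found in \cite{BJ}.
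\end{remark}

\subsection{Proof of Theorem \ref{thm:count}}

All sets are counted modulo translations. For $p=5,7$ every minimal set of area $a+2$ is protocritical, by the proof of Proposition \ref{prop:closure}. For $p=5$ we count trees with five sites. Each of the two types of site is the center of $12$ paths and the branching point of $6$ other trees, so $N_5=36$. For $p=7$ we attach binary trees with three sites in total to the six sites of a cycle. They cannot overlap or touch, since a set with two cycles has at least ten sites. According to whether three, two or one of the trees are non-empty, we get $N_7=20+30\cdot2+6\cdot5=110$.

Let $p\geq8$, and let $\sum_G$ denote the sum over frames, with $j$ the index of $G$. By Corollary \ref{cor:crit}, a protocritical droplet has a leaf if and only if it contains some $S$. In that case, by (F2), deleting leaves as long as possible ends either at some $E$ or at some $S$ without leaves. The result does not depend on the order of the deletions. We therefore have three disjoint cases.

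{\bf Case 1: the deletion ends at some $E$.} By Lemma \ref{lem:iso}, no site outside $E$ has two neighbors in $E$, and no two of the $p$ sites adjacent to $E$ are neighbors. We add either two of these sites, or one of them and one of its two outer neighbors. This gives $\nu_p\big(\binom p2+2p\big)$ droplets.

{\bf Case 2: the deletion ends at some $S$.} There are $\sum_Gu_j$ small rounded hexagons, and by (F2) exactly $\nu_pp$ of them have a leaf. By (F1) each has $p+1$ adjacent sites. This gives $(p+1)(\sum_Gu_j-\nu_pp)$ droplets.

{\bf Case 3: there is no leaf.} Then $D=T-z$, and $T=\hat D$ is determined by $D$. Let $J$ be the graph induced on the $p+1$ sites of $T$ that have exactly two bonds. The admissible sites $z$ are the isolated vertices of $J$. Their number is $p+1-2n_1+n_2$, where $n_1$ is the number of edges of $J$ and $n_2$ is the number of its vertices of degree two.

Passing from $T$ to some $S\subset T$ removes two sites and three bonds. Passing to some $E\subset T$ removes three sites and four bonds. Since $T$ has no leaf, in both cases this happens exactly when the removed sites form a path in $J$. So $n_1$ counts the sets $S\subset T$, and $n_2$ counts the sets $E\subset T$.

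By Lemma \ref{lem:young}, a pair $S\subset T$ with frame $G$ is a six-tuple of size $j$ with a marked removable box. Deleting the row of that box shows that there are $6\sum_{k<j}u_k$ such pairs. In a pair $E\subset T$, the set $T\setminus E$ consists of three consecutive faces of a bar, two of which are adjacent to $E$. A side of length $\ell$ offers $\ell-1$ choices, so there are $\nu_p(p-6)$ such pairs. This case therefore gives
\[
\sum_G\Big[(p+1)u_{j-1}-12\sum_{k<j}u_k\Big]+\nu_p(p-6)
\]
droplets.

Adding the three cases, we get $N_p=\sum_GF_p(j)-\frac12\nu_p(p^2-3p+12)$. It remains to list the frames, by adding a bar to each side in Table \ref{tab}. We give the side lengths minus $m$, up to cyclic shifts and reversal, with $\bar1=-1$ and $\bar2=-2$. The subscript is the number of frames in the class, and the index is $m$ plus the smallest entry.
\[
\begin{array}{l|l}
p=6m+1&(001001)_3,\quad(\bar12\bar1101)_6,\quad(\bar111\bar111)_3,\quad(\bar220002)_6\\
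p=6m+2&(010101)_2,\quad(\bar111002)_{12}\\
p=6m+3&(101101)_3,\quad(\bar120102)_6\\
p=6m+4&(102011)_6,\quad(\bar121012)_6\\
p=6m+5&(111111)_1,\quad(102102)_6,\quad(020202)_2,\quad(\bar121103)_{12}
\end{array}
\]
This proves \eqref{eq:N}. Meinardus' theorem \cite[Theorem 6.2]{An} gives $u_k\sim\frac1{16}k^{-9/4}e^{2\pi\sqrt k}$. Hence $u_{k-1}\sim u_k$ and $\sum_{k<j}u_k=O(\sqrt j\,u_j)$, so $F_p(j)\sim12m\,u_m$ for $|j-m|\leq2$. \qed

\section{Sharp asymptotics}\label{sec:sharp}

\subsection{Reduction to an electrical network}

Consider the graph on $\{H\leq\Gamma\}$ whose edges are the pairs of communicating configurations. A \emph{well} is a connected component of $\{H<\Gamma\}$. Let $\cE(f)$ be the sum of $(f(\eta)-f(\eta'))^2$ over the edges, and put
\begin{equation}\label{eq:Theta}
\Theta:=\min\{\cE(f):\ 0\leq f\leq1,\ f\text{ is constant on each well},\ f(\emp)=0,\ f(\full)=1\}.
\end{equation}
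Thus $1/\Theta$ is the effective resistance between $\emp$ and $\full$ when each edge has unit resistance and each well is contracted to a point. By Corollary \ref{cor:Phi}, $0<\Theta<\infty$. By \eqref{eq:H}, $\Theta$ depends only on $\kappa$ and $L$. The following reduction is standard \cite{BHN,HNT}.

\begin{proposition}\label{prop:network}
The limits \eqref{eq:time} hold with $K=M/\Theta$.
\end{proposition}

\begin{proof}
The formula for mean hitting times and the Dirichlet principle \cite[Chapter 7]{BH} read
\begin{gather*}
\EE_\emp\tau_\full=\frac1{\capa(\emp,\full)}\sum_\eta\mu_\beta(\eta)\PP_\eta(\tau_\emp<\tau_\full),\\
MZ_\beta e^{\beta\Gamma}\capa(\emp,\full)=\min_f\sum_{\{\eta,\eta'\}}e^{\beta[\Gamma-\max\{H(\eta),H(\eta')\}]}(f(\eta)-f(\eta'))^2 .
\end{gather*}
The last sum is over all communicating pairs, and $f:\cX\to[0,1]$ satisfies $f(\emp)=0$ and $f(\full)=1$.

In the first sum $\emp$ contributes $1/Z_\beta$. Every other term is $o(1/Z_\beta)$: this is clear if $H(\eta)>0$, and follows from \eqref{eq:down} and \eqref{eq:renewal} otherwise. In the second sum the weights tend to infinity inside the wells, equal one on the other edges of our graph, and tend to zero elsewhere. Inserting a minimizer of \eqref{eq:Theta} shows that the upper limit is at most $\Theta$. Any limit point of minimizers is therefore constant on the wells, so the lower limit is at least $\Theta$. This proves the first limit in \eqref{eq:time}.

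For a Metropolis chain with a unique metastable state and a unique stable state, the transition time divided by its mean converges in law to a standard exponential variable (see \cite[Theorems 3.1 and 4.15]{MNOS} and \cite[Chapter 16]{BH}). By Theorem \ref{thm:meta}, this gives the second limit.
\end{proof}

From now on $\kappa$ is fixed, $L\to\infty$, and implicit constants depend only on $\kappa$. We identify sites with their centers. For a site $o$ and $d\geq2R$, put
\[
g_{o,d}(x):=\min\Big\{1,\frac{[\log(d/|x-o|)]_+}{\log(d/R)}\Big\}.
\]
For neighbors $x,y$, orient their common edge counterclockwise around $x$, and let $2\pi\theta_o(x,y)$ be the signed angle under which it is seen from $o$.

\begin{lemma}\label{lem:walk}
The function $\theta_o$ is a unit flow on $\mathbb H^2$ from $o$ to infinity. With sums over unordered pairs of neighbors,
\[
\sum(g_{o,d}(x)-g_{o,d}(y))^2=\frac{2\pi}{\sqrt3\log d}+O\Big(\frac1{\log^2d}\Big),\qquad
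\sum_{|x-o|,|y-o|\leq d}\theta_o(x,y)^2=\frac{\sqrt3}{2\pi}\log d+O(1).
\]
\end{lemma}

\begin{proof}
The divergence of $\theta_o$ at $x$ is the winding number around $o$ of the boundary of the face $x$, which proves the first claim. A periodicity cell has Euclidean area $\sqrt3/2$ and contains three pairs of neighbors. Their centers are at distance $1/\sqrt3$ and their common edges have length one. For three unit vectors $v_i$ at angles $\frac23\pi$ we have $\sum_i(w\cdot v_i)^2=\frac32|w|^2$. At distance $r$ from $o$, the gradients of $\log r$ and of the polar angle both have length $1/r$. So a cell contributes $\frac1{2r^2}+O(r^{-3})$ to the squared increments of $\log r$, and $\frac3{8\pi^2r^2}+O(r^{-3})$ to the sum of $\theta_o^2$. It remains to integrate against $\frac2{\sqrt3}\,2\pi r\,dr$.
\end{proof}

\subsection{Lower bound on the resistance}

\begin{proposition}\label{prop:lower}
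$\displaystyle\frac1\Theta\geq\sum_{p\in\cP}\frac{\log L-O(1)}{2\sqrt3\,\pi N_pL^2}$.
\end{proposition}

\begin{proof}
Fix $p\in\cP$. For $D\in\cD_p$ let $d$ be the distance from $o(D)$ to $\bdry$. Put $g_D:=g_{o(D),d}$ if $d\geq\sqrt L$, and $g_D:=\mathbf 1_{B_D}$ otherwise. We call a configuration \emph{remote} if it has the form $D+x$ with $D\in\cD_p$ and $x\in\Lambda\setminus B_D$. This representation is unique. Define
\[
f_p:=0\ \text{ on }\cB_p,\qquad f_p(D+x):=g_D(x)\ \text{ if $D+x$ is remote},\qquad f_p:=1\ \text{ elsewhere}.
\]
We list the edges along which $f_p$ can change. By Proposition \ref{prop:closure}, an edge leaving $\cB_p$ joins some $D\in\cD_p$ to $D+x$ with $x\in\bdry$. Along it $f_p$ changes only if $x\in B_D$. From a remote configuration $D+x$ no particle can be created, and an annihilation leads back to $D$. A jump of a particle of $D$ leads to $D'+x$ with $D'$ minimal. Then $D'\in\cD_p$ by Proposition \ref{prop:closure}, and $f_p$ does not change, by \eqref{eq:anchor}. Finally, a jump from $x$ to $y$ changes $f_p$ by $g_D(y)-g_D(x)$.

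Each of these edges has an end point of energy $\Gamma$, so $f_p$ is admissible in \eqref{eq:Theta}. There are $O(L^{3/2})$ droplets with $d<\sqrt L$, and each contributes $O(1)$ to $\cE(f_p)$. For the others we use Lemma \ref{lem:walk} and
\[
\frac1{\log d}\leq\frac1{\log L}+\frac{2\log(L/d)}{\log^2L},\qquad\sum_D\log(L/d)=O(L^2).
\]
Since there is one translation for every two sites, $|\cD_p|=3N_pL^2+O(L)$. Therefore
\[
\cE(f_p)\leq\frac{2\sqrt3\,\pi N_pL^2}{\log L}\Big(1+O\Big(\frac1{\log L}\Big)\Big).
\]
The function $f_p$ changes only along edges within $\cV_{A(p)+2}\cup\cV_{A(p)+3}$, and these sets are disjoint for distinct $p\in\cP$. So $\cE(\sum_pt_pf_p)=\sum_pt_p^2\cE(f_p)$. Choosing weights $t_p$ proportional to $1/\cE(f_p)$ with sum one, we get $1/\Theta\geq\sum_p1/\cE(f_p)$.
\end{proof}

\subsection{Upper bound on the resistance}

When there are several saddles, we need to know that between two of them the droplet can move through the box below the energy $\Gamma$.

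\begin{lemma}\label{lem:well}
Let $p=6m+i\in\cP$ with $m\geq1$ and $1\leq i\leq5$. All quasi-regular hexagons of perimeter $p$ in $\Lambda^-$ whose distance from $\bdry$ exceeds a suitable constant belong to the same well.
\end{lemma}

\begin{proof}
These hexagons have the form $Q(c,I)$, the regular hexagon with center $c$ and radius $m$ plus bars on a cyclic interval $I$ of $i$ sides. By Lemma \ref{lem:mobile}(ii), two of them are in the same well if they lie in a common frame inside $\Lambda^-$. The frame $Q(c,I\cup(I+1))$ allows us to rotate $I$. For $v$ as in \eqref{eq:v}, a comparison of support numbers gives
\begin{gather*}
Q(c,\{0,1\})=Q(c+v,\{3,4\}),\qquad Q(c,\{0,1,2\})=Q(c+v,\{2,3,4\}),\\
Q(c,\{5,0,1,2\})=Q(c+v,\{2,3,4,5\}).
\end{gather*}
So for $i=2,3,4$ we can move the center by $v$. For $i=1$, the frame $Q(c,\{0,1\})$ contains both $Q(c,\{0\})$ and $Q(c+v,\{3\})$. For $i=5$, adding a bar on side $0$ of $Q(c,\{5,0,1,2,3\})$ gives a frame that contains $Q(c+v,\{2,3,4,5,0\})$. If $\|c\|\leq L-m-2$, all these frames lie in $\Lambda^-$, and we can move the center step by step to the origin.
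\end{proof}

\begin{proposition}\label{prop:upper}
$\displaystyle\frac1\Theta\leq\sum_{p\in\cP}\frac{\log L+O(1)}{2\sqrt3\,\pi N_pL^2}$.
\end{proposition}

\begin{proof}
Let $p_1<\dots<p_k$ be the elements of $\cP$. Let $\cW_1$ be the well of $\emp$ and $\cW_{k+1}$ the well of $\full$. For $2\leq i\leq k$ let $\cW_i$ be the well that Lemma \ref{lem:well} gives for $p_i$. Effective resistance satisfies the triangle inequality, so it suffices to bound the resistance between $\cW_i$ and $\cW_{i+1}$.

Let $p=p_i$ and $a=A(p)$, and consider the $n=3N_pL^2+O(L)$ droplets $D\in\cD_p$ whose distance from $\bdry$ exceeds a large constant. They belong to $\cW_i$, by Proposition \ref{prop:closure} if $i=1$ and by Lemma \ref{lem:mobile}(ii) otherwise. The end point $\omega_{a+3}$ of each path in Lemma \ref{lem:cross} belongs to $\cW_{i+1}$. Indeed, by Lemma \ref{lem:barrier} the growth sequence continues below $\Gamma$ up to a quasi-regular hexagon of perimeter $p_{i+1}$ within bounded distance of $D$, or up to $\full$ if $i=k$.

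For each such $D$ we define a unit flow $\varphi_D$ from $\cW_i$ to $\cW_{i+1}$ in three parts. Write $o=o(D)$.
\begin{itemize}
\item[1.] For $x\in\bdry$ with neighbor $x'\in\Lambda^-$, send $\theta_o(x',x)$ from $D$ to $D+x$. These amounts are non-negative and have sum one, so their squares have sum at most one.
\item[2.] For neighbors $x,y\in\Lambda$, not both in $B_D$, send $-\theta_o(x,y)$ from $D+x$ to $D+y$. By Lemma \ref{lem:walk} the squares have sum at most $\frac{\sqrt3}{2\pi}\log L+O(1)$.
\item[3.] The flow is now conserved at every remote configuration. A total amount of one arrives at the boundedly many configurations $D+x$ with $x\in B_D\setminus D$, each of which receives a bounded amount. Forward it along the paths of Lemma \ref{lem:cross}.
\end{itemize}
For distinct droplets the first two parts use disjoint sets of edges. The third part uses $O(1)$ edges, on which all particles are within bounded distance of $o$. Hence each edge is used by the third parts of only $O(1)$ droplets. These parts thus affect $O(n)$ edges, and on each of them $\sum_D\varphi_D$ is bounded. It follows that the squares of the unit flow $\frac1n\sum_D\varphi_D$ have sum at most
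\[
\frac1n\Big(\frac{\sqrt3}{2\pi}\log L+O(1)\Big)=\frac{\log L+O(1)}{2\sqrt3\,\pi N_pL^2}.
\]
By the Thomson principle \cite[Chapter 7]{BH}, this bounds the resistance between $\cW_i$ and $\cW_{i+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:time}}

Proposition \ref{prop:network} gives \eqref{eq:time}. By Propositions \ref{prop:lower} and \ref{prop:upper},
\[
K=\frac M\Theta=(18L^2+30L)\sum_{p\in\cP}\frac{\log L+O(1)}{2\sqrt3\,\pi N_pL^2}=\frac{3\sqrt3}\pi\Big(\sum_{p\in\cP}\frac1{N_p}\Big)\log L+O(1),
\]
which is \eqref{eq:K}. \qed

\end{document}
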